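\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{A short proof of Kumar's theorem on the orbit closure\\ of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $m$ be a positive even integer, $E$ the space of complex $m\times m$ matrices and $Q:=S^m(E^*)$ the space of forms of degree $m$ on $E$. The determinant is a point $\mathscr{D}$ of $Q$. We write $\X\subset Q$ for the closure of its orbit under $G:=\GL(E)$. Let $V_E(\lambda)$ be the irreducible $G$-module of highest weight $\lambda$, and let $\delta_i$ be the partition $(1,\dots,1)$ with $i$ parts.

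Mulmuley and Sohoni \cite{MS} proposed to separate the permanent from the determinant by finding suitable modules $V_E(\lambda)$ which are absent from the coordinate ring $\C[\X]$. Kumar \cite[Theorem 6.1]{K} exhibited a large family which is present. Assuming the column Latin square conjecture in order $m$ (cf.\ Conjecture \ref{conj}), he proved that $V_E(m\delta_i)$ occurs in $\C[\X]$ exactly once for each $1\le i\le m$. It follows that $V_E(m\lambda)$ occurs for every partition $\lambda$ with at most $m$ parts.

The purpose of this note is to derive his theorem, under the same hypothesis (cf.\ Theorem \ref{main}), from one determinant identity. The signed number of Latin squares is a coefficient of $\det(W)^m$, where $W$ is a generic $m\times m$ matrix. Keep the first $i$ rows $Y$ of $W$ variable and give the remaining rows numerical values. Then $\det W$ becomes $\det(YL)$ for a numerical $m\times i$ matrix $L$. The corresponding coefficient of $\det(YL)^m$ is precisely the value of the highest weight vector of $V_E(m\delta_i)$ at a point of $\X$.

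The idea of evaluating this vector on products of linear forms is Kumar's. His proof continues with the Cauchy formula, Kostant's theorem on zero weight spaces, Schur--Weyl duality and Young symmetrizers. It ends with a sum of squares over patterns of Latin rectangles and an induction on the number of rows. None of these is needed here.

The case $i=m$ was treated by a direct evaluation by Kumar and Landsberg \cite{KL} (see also \cite{BI}). Landsberg \cite[after Conjecture 7.24]{L} remarks that this case is not hard to extend to all $i\le m$, but I know of no written argument for the theorem in this range other than Kumar's. Amanov and Yeliussizov \cite{AY} obtain the related positivity of rectangular Kronecker coefficients by passing from the $m$-th power of an exterior form to its lower powers. What is offered here is the specialization in Proposition \ref{key}, which treats every $i$ in a single step, and with it a complete proof that uses only linear algebra and the basic properties of highest weight vectors.

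The note is arranged as follows. Section 2 identifies the highest weight vector $P_i$ of weight $m\delta_i$ and evaluates it on products of linear forms. Section 3 contains the determinant identity. In Section 4 we deduce the theorem and its corollaries. We also observe there that the range $i\le m$ can be enlarged to $i\le 2m$.

\medskip
{\it If $Y$ is a matrix of independent variables and $F$ is a polynomial, then $[Y]\,F$ denotes the coefficient in $F$ of the product of all the entries of $Y$. Any other variables in $F$ are treated as constants.}

\section{The highest weight vectors $P_i$ and their values on products of linear forms}

Fix a basis $e_1,\dots,e_{m^2}$ of $E$, with dual basis $x_1,\dots,x_{m^2}$. Highest weight vectors are taken with respect to the upper triangular subgroup of $G$.

Let $R_j$ be the space of symmetric polynomial functions $\varphi(\eta_1,\dots,\eta_j)$ of $j$ vectors $\eta_p\in E^*$ which are homogeneous of degree $m$ in each $\eta_p$. An element $g\in G$ acts on it by the substitution $\eta_p\mapsto\eta_p\circ g$. A form $f\in Q$ defines a differential operator $f(\partial)$ on $E^*$, a product $\ell_1\cdots\ell_m$ of linear forms giving the product of the derivatives in the directions $\ell_1,\dots,\ell_m$. This is a $G$-invariant perfect pairing between $Q$ and the forms of degree $m$ on $E^*$. Hence $R_j$ is the space of symmetric $j$-linear forms on $Q$, and
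\[
\varphi\mapsto\widehat\varphi,\qquad \widehat\varphi(f):=f(\partial_1)\cdots f(\partial_j)\,\varphi,
\]
is a $G$-isomorphism of $R_j$ onto the degree $j$ part of $\C[Q]=S^\bullet(S^m(E))$. Here $f(\partial_p)$ acts on the variable $\eta_p$.

\begin{definition}
For $1\le i\le m^2$, put
\[
\varphi_i:=\Bigl(\det\bigl(\eta_p(e_r)\bigr)_{1\le p,r\le i}\Bigr)^m,\qquad P_i:=\widehat{\varphi_i}.
\]
As $m$ is even, $\varphi_i$ is symmetric, and so it lies in $R_i$.
\end{definition}

Up to a scalar, $P_i$ is Cayley's first hyperdeterminant of the restriction of $f$ to the span of $e_1,\dots,e_i$ (cf.\ \cite{BI}). The next lemma is essentially Howe's \cite[Proposition 4.3]{H}; we include a proof.

\begin{lemma}\label{howe}
Let $1\le i\le m^2$. The module $V_E(m\delta_i)$ occurs exactly once in $\C[Q]$, with highest weight vector $P_i$. For $0<d<m$, the module $V_E(d\delta_i)$ does not occur in $\C[Q]$.
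\end{lemma}

\begin{proof}
An upper triangular $b\in G$ multiplies $\varphi_i$ by $(b_{11}\cdots b_{ii})^m$. So $\varphi_i$ is a highest weight vector of weight $m\delta_i$.

Conversely, let $0\neq\varphi\in R_j$ be a highest weight vector of weight $d\delta_i$, where $0<d\le m$. Because of its weight, $\varphi$ depends only on the $j\times i$ matrix $M=(\eta_p(e_r))_{p\le j,\,r\le i}$, and its degree is $jm=di$. In particular, $j\le i$. For the subgroup $\GL(i)$ it is a highest weight vector of weight $(d,\dots,d)$, so it spans the one dimensional module $\det^d$:
\[
\varphi(Mg)=(\det g)^d\,\varphi(M)\quad\text{for } g\in \GL(i).
\]
If $j<i$, then every $M$ satisfies $Mg=M$ for some $g$ of determinant $2$, which forces $\varphi=0$. Thus $j=i$ and $d=m$. Taking $M=I$ now gives $\varphi=\varphi(I)\,\varphi_i$.
\end{proof}

Let $L=(L_{qr})$ be any complex $m\times i$ matrix, and let $Y=(y_{pq})$ be an $i\times m$ matrix of variables. Set
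\[
f_L:=\ell_1\cdots\ell_m\in Q,\qquad\text{where}\quad \ell_q:=\sum_{r=1}^i L_{qr}x_r .
\]
Substitute $\eta_p=\sum_q y_{pq}\ell_q$ in $\varphi_i$. The matrix $(\eta_p(e_r))$ becomes $YL$, and the operator $f_L(\partial_p)$ becomes $\prod_q\partial/\partial y_{pq}$. Therefore,
\begin{equation}\label{eval}
P_i(f_L)=[Y]\,\det(YL)^m .
\end{equation}

\section{Latin squares and a determinant identity}

A {\it Latin square} of order $m$ is an $m\times m$ array each of whose rows and columns is a permutation of $1,\dots,m$. Its {\it column sign} is the product of the signs of its columns. Let $c_m$ be the sum of the column signs of all the Latin squares of order $m$, that is, the number of column-even squares minus the number of column-odd ones.

\begin{conjecture}[Huang--Rota \cite{HR}]\label{conj}
{\it For even $m$, we have $c_m\ne0$.}
\end{conjecture}

By \cite{HR}, this is equivalent to the Alon--Tarsi conjecture \cite{AT} in order $m$. It is known for $m=p+1$ \cite{D} and for $m=p-1$ \cite{G}, where $p$ is an odd prime.

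For an $m\times m$ matrix $W=(w_{pq})$ of variables, there is the well known formula
\begin{equation}\label{latin}
[W]\,\det(W)^m=c_m .
\end{equation}
Indeed, $\det(W)^m$ is the sum of $\prod_{k}\bigl(\sgn(\sigma_k)\prod_p w_{p,\sigma_k(p)}\bigr)$ over all $m$-tuples of permutations $(\sigma_1,\dots,\sigma_m)$. Such a term contains each variable once exactly when the array with columns $\sigma_1,\dots,\sigma_m$ is a Latin square. Its sign is then the column sign of that square.

\begin{proposition}\label{key}
Assume that $c_m\neq0$ and let $1\le i\le m$. Then there is a complex $m\times i$ matrix $L$ such that $[Y]\det(YL)^m\ne0$.
\end{proposition}

\begin{proof}
Split $W$ into its first $i$ rows $Y$ and its remaining $m-i$ rows $Z$ (there are none if $i=m$). Put
\[
h(Z):=[Y]\,\det\begin{pmatrix}Y\\ Z\end{pmatrix}^{m}.
\]
By \eqref{latin}, $[Z]\,h=c_m$, so $h$ is a nonzero polynomial. Choose a complex matrix $Z_o$ with $h(Z_o)\ne0$. Its rows are linearly independent, since otherwise the determinant would vanish for all $Y$. As $i\ge 1$, they are the last rows of some $g\in\SL(m)$. Let $L$ consist of the first $i$ columns of $g^{-1}$. Since $Z_og^{-1}=(0\ \ I_{m-i})$, we get
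\[
\det\begin{pmatrix}Y\\ Z_o\end{pmatrix}
=\det\left(\begin{pmatrix}Y\\ Z_o\end{pmatrix}g^{-1}\right)
=\det\begin{pmatrix}YL& *\\ 0& I_{m-i}\end{pmatrix}
=\det(YL).
\]
Hence $[Y]\det(YL)^m=h(Z_o)\neq0$.
\end{proof}

\section{The main theorem and its consequences}

\begin{theorem}[Kumar]\label{main}
Let $m$ be even and assume Conjecture \ref{conj} in order $m$. For each $1\le i\le m$, the restriction of $P_i$ to $\X$ is nonzero, and $V_E(m\delta_i)$ has multiplicity one in $\C[\X]$.

Moreover, for $0<d<m$ and $1\le i\le m^2$, the module $V_E(d\delta_i)$ occurs neither in $S^\bullet(S^m(E))$ nor in $\C[\X]$.
\end{theorem}

\begin{proof}
Since $G$ is dense in $\End E$, the variety $\X$ contains $\mathscr{D}\circ A$ for every linear map $A:E\to E$. The map $A(X)=\diag(\ell_1(X),\dots,\ell_m(X))$ shows that every $f_L$ lies in $\X$. By \eqref{eval} and Proposition \ref{key}, $P_i(f_L)\neq0$ for some $L$. So $P_i$ restricts to a nonzero highest weight vector of weight $m\delta_i$ in $\C[\X]$. As $\C[\X]$ is a $G$-module quotient of $\C[Q]$, the remaining assertions follow from Lemma \ref{howe}.
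\end{proof}

The consequences drawn in \cite{K} follow just as they do there.

\begin{corollary}\label{cor}
Under the same assumptions, let $\lambda$ be a partition of $d$ with at most $m$ parts. Then $V_E(m\lambda)$ occurs in $\C[\X]$, and the symmetric Kronecker coefficient $sk_{m\lambda,\,d\delta_m,\,d\delta_m}$ is positive.
\end{corollary}

\begin{proof}
Write $\lambda=\sum_i n_i\delta_i$ with $n_i\geq 0$. The variety $\X$ is irreducible, so $\prod_iP_i^{n_i}$ is nonzero in $\C[\X]$. It is a highest weight vector of weight $m\lambda$. Finally, for any partition $\mu$ of $md$ with at most $m^2$ parts, the multiplicity of $V_E(\mu)$ in $\C[\X]$ is at most $sk_{\mu,\,d\delta_m,\,d\delta_m}$, by \cite[Proposition 5.2.1]{BLMW}.
\end{proof}

The following complement is not needed for the proof above. It rests on the classical multiplicativity of the hyperdeterminant on direct sums. The case $i=m+1$ corresponds to the evaluation on $x_1\cdots x_m+x_{m+1}^m$ in \cite{DGIJL}.

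\begin{proposition}
Under the same assumptions, $P_i$ is nonzero on $\X$ for all $i\le 2m$. Thus Theorem \ref{main} holds for $1\le i\le 2m$, and Corollary \ref{cor} holds for partitions with at most $2m$ parts.
\end{proposition}

\begin{proof}
Any sum $\ell_1\cdots\ell_m+\ell'_1\cdots\ell'_m$ of two products of linear forms lies in $\X$. Indeed, it is the determinant of the matrix with $\ell_1,\dots,\ell_m$ on the diagonal, with $-\ell'_1,\ell'_2,\dots,\ell'_m$ in the positions $(1,2),(2,3),\dots,(m,1)$, and with zeros elsewhere.

Let $i=m+k$ with $1\le k\le m$. By \eqref{eval} and Proposition \ref{key}, there are products of linear forms $f_1$ in $x_1,\dots,x_m$ and $f_2$ in $x_1,\dots,x_k$ with $P_m(f_1)P_k(f_2)\ne0$. Put $f_2':=f_2(x_{m+1},\dots,x_{m+k})$, so that $f_1+f_2'\in\X$. Then
\[
P_i(f_1+f_2')=\sum_{J\subset\{1,\dots,i\}}\ \prod_{p\in J}f_1(\partial_p)\prod_{p\notin J}f_2'(\partial_p)\ \varphi_i .
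\]
The polynomial $\varphi_i$ has degree $m^2$ in the first $m$ columns of the matrix $(\eta_p(e_r))$, so only the sets $J$ of size $m$ contribute. By the symmetry of $\varphi_i$, each contributes as much as $J=\{1,\dots,m\}$. For this $J$, the operator involves only the two diagonal blocks, of sizes $m$ and $k$. We may therefore set the other entries equal to zero, and then the determinant factors. Hence $P_i(f_1+f_2')=\binom{i}{m}P_m(f_1)P_k(f_2)\ne0$. The proofs of Theorem \ref{main} and Corollary \ref{cor} now apply unchanged.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses only that $\X$ is closed, is $G$-stable and contains $x_1\cdots x_m$. So the theorem also holds for the variety of products of $m$ linear forms, and for the orbit closure of the $m\times m$ permanent.

The closing remark of the arXiv version of \cite{K} states the conclusion for any form in which a monomial without repeated factors appears. That condition is not sufficient. The form $(x_1+\dots+x_m)^m$ satisfies it, but $P_2$ vanishes on its orbit, by \eqref{eval} with $L$ of rank at most one.
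\end{remark}

\end{document}
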